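# A short proof of the prime–composite dichotomy for irreducible bundles on twistor spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Tomberg proved that an irreducible bundle of prime rank on the twistor space of a compact simply connected hyperkähler manifold is stable on all but finitely many twistor fibres. They also showed that this fails in every composite rank for K3 surfaces. We give short proofs of both statements from textbook results, using no Douady spaces and no moduli spaces of bundles. The first follows from a theorem valid in every rank: on all but finitely many fibres, an irreducible bundle is a direct sum of stable bundles of equal rank.

## 1. Introduction

Let $M$ be a compact connected hyperkähler manifold of complex dimension $m$, and let $\pi:Z\to\mathbb P^1$ be its twistor space. The fibre over $t$ is $M_t=(M,I_t)$, with Kähler form $\omega_t$. For a bundle $E$ on $Z$, write $E_t=E|_{M_t}$.

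Bundles are holomorphic and sheaves are coherent. Stability on $M_t$ means slope stability for the degree $\deg F=\int_M c_1(F)\wedge\omega_t^{m-1}$. A bundle is *irreducible* if it has no nonzero subsheaf of smaller rank. *Almost all* means all but finitely many.

### Previous results

An argument of Kaledin and Verbitsky [KV, Lemma 7.3] shows that $E$ is irreducible if almost all $E_t$ are stable. For simple hyperkähler manifolds, Tomberg [To, Theorem 4.1] proved the converse when $E$ has rank 2 or 3, or when some $E_t$ is simple. He asked whether the converse always holds. The answer is the main theorem of [BT].

**Theorem (Biswas–Tomberg [BT, Theorems 5.2 and 7.1]).**

1. *If $M$ is simply connected and $E$ is an irreducible bundle of prime rank on $Z$, then almost all $E_t$ are stable.*
2. *If $M$ is a K3 surface, then in every composite rank there is an irreducible bundle $E$ on $Z$ such that no $E_t$ is stable.*

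The only earlier proof I know is the original one.

For (1), it analyses characteristic polynomials of meromorphic endomorphisms and Picard groups of branched covers of $Z$, and concludes that almost all $E_t$ are simple. It then invokes Tomberg's theorem. That theorem rests on an adaptation of Teleman's Zariski openness theorem [Te], through relative Douady and Quot spaces and Bishop's compactness theorem.

For (2), it uses an existence theorem for stable bundles, Verbitsky's hyperkähler structure on their moduli space, and the Kaledin–Verbitsky description of the twistor space of that moduli space. It deforms a multisection there and glues local universal bundles along it.

### Results

**Theorem A.** *Suppose $b_1(M)=0$, and let $E$ be an irreducible bundle of rank $n\ge2$ on $Z$. There is an integer $s\ge 2$ such that almost all $E_t$ are direct sums of stable bundles of rank $s$ and degree zero.*

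**Theorem B.** *Let $M$ be a K3 surface with any hyperkähler metric, and let $d,r\ge2$. There is an irreducible bundle $E$ of rank $dr$ on $Z$ such that no $E_t$ is stable.*

In Theorem A the integer $s$ divides $n$. So $s=n$ when $n$ is prime, which gives (1). Tomberg's theorem also follows, since if one $E_t$ is simple then almost all are, by semicontinuity. Theorem B is (2).

The two proofs are new, and to my knowledge so is the statement of Theorem A. There are two main simplifications.

* For Theorem A, we take a degree-zero subsheaf of least rank in the fibres, defined over a branched cover of $\mathbb P^1$, and apply the trace map. Irreducibility forces its conjugates to span $E_t$, as in Clifford's theorem on normal subgroups [Cl]. This replaces both the endomorphism analysis and Tomberg's theorem.
* For Theorem B, we deform one explicit bundle, a symmetric power of the tangent bundle, in one explicit direction. This replaces all the moduli theory.

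Several ideas are borrowed. Testing stability with decomposable sections of exterior powers goes back to Lübke and is used in [Te]. Taking direct images of such sections and passing to a branched cover occurs in [To]. Lemma 2 is a simple instance of the boundedness used in [Te, To], proved here by a standard mass estimate. Step 2 of Section 5 reproves a weak form of a theorem of Verbitsky [Ve], using the classical relation between harmonic $(0,1)$-forms and anti-self-dual connections (see [It]). Pushing forward along $x\mapsto x^d$ is the idea of [BT].

## 2. Standard results used

We use Hodge theory, Riemann–Roch, Remmert's proper mapping theorem, GAGA, and the splitting of bundles on $\mathbb P^1$. We also use the following facts on sheaves [Ko, Chapter V]. A torsion-free sheaf is locally free outside codimension two. The kernel of a map of bundles is reflexive. Sections of a reflexive sheaf extend across codimension two. A nonzero effective divisor on a compact Kähler manifold has positive degree.

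Three further classical theorems are needed, the last two only for Theorem B.

**Grauert** [BS, Chapter III]. If $p:Y\to B$ is a proper holomorphic submersion of manifolds and $A$ is a bundle on $Y$, then the sheaves $R^ip_*A$ are coherent. If all $h^i(Y_b,A_b)$ are independent of $b$, these sheaves are bundles with fibres $H^i(Y_b,A_b)$, and they commute with base change.

**Kobayashi–Lübke** [Ko, §V.8]. A Hermitian–Einstein bundle on a compact Kähler manifold is an orthogonal, hence parallel, direct sum of stable bundles. In particular, it is stable if its holonomy representation is irreducible.

**Kuranishi** [DK, §6.4]. Let $F$ be a bundle on a compact complex manifold $Y$, and let $\operatorname{End}_0F$ be its bundle of trace-free endomorphisms. If $H^2(Y,\operatorname{End}_0F)=0$, then every class in $H^1(Y,\operatorname{End}_0F)$ is the Kodaira–Spencer class of a bundle on $Y\times\Delta$ that restricts to $F$ on $Y\times\{0\}$. Here $\Delta\subset\mathbb C$ is a small disc about $0$.

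## 3. Three lemmas

As a smooth manifold, $Z=M\times\mathbb P^1$. Let $\sigma:Z\to M$ be the projection. At a point over $t$, the differential $d\sigma$ is complex linear for $I_t$. Hence:

$$
\text{if a 2-form }\beta\text{ on }M\text{ has type }(1,1)\text{ for all }I_t,\text{ then }\sigma^*\beta\text{ has type }(1,1).\tag{3.1}
$$

The same holds for bundle-valued forms. The first lemma is well known from the work of Verbitsky.

**Lemma 1.** *Suppose $c\in H^2(M,\mathbb Z)$ has type $(1,1)$ on $M_t$ for three values of $t$. Then there is a line bundle $L$ on $Z$ with $c_1(L_t)=c$ and $\deg L_t=0$ for all $t$.*

*Proof.* The group $\mathrm{Sp}(1)$ of unit quaternions acts isometrically on forms. A 2-form has type $(1,1)$ for $I_t$ exactly when it is fixed by the circle $\{e^{\theta I_t}\}$. Two of the three given complex structures are not opposite, so their circles generate $\mathrm{Sp}(1)$. The harmonic representative $\beta$ of $c$ is therefore $\mathrm{Sp}(1)$-invariant.

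By (3.1), $\sigma^*c$ maps to zero in $H^2(Z,\mathcal O_Z)$, and the exponential sequence gives $L$. A unit quaternion anticommuting with $I_t$ fixes $\beta$ and sends $\omega_t$ to $-\omega_t$. So $\beta$ is pointwise orthogonal to $\omega_t$, and $\deg L_t=0$. ∎

In particular, $\deg E_t=0$ for every bundle $E$ on $Z$, because $c_1(E_t)$ is independent of $t$.

**Lemma 2.** *Let $A$ be a bundle on $Z$. Consider all line bundles $N$, on all fibres $M_t$, with $\deg N\ge0$ and $\operatorname{Hom}(N,A_t)\neq0$. Their first Chern classes form a finite subset of $H^2(M,\mathbb Z)$.*

*Proof.* Fix a Hermitian metric on $A$, with curvature $\Theta$. Since $Z$ is compact, there is a constant $K>0$, independent of $t$, such that every local holomorphic section $v\not\equiv0$ of $A_t$ satisfies

$$
i\partial\bar\partial\log|v|^2\ \ge\ -\langle i\Theta v,v\rangle/|v|^2\ \ge\ -K\omega_t
$$

away from its zeros. The outer inequality then holds everywhere as an inequality of currents, since $\log|v|^2$ tends to $-\infty$ at the zeros.

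Let $u:N\to A_t$ be nonzero, and let $e$ be a local holomorphic frame of $N$. The current

$$
T=i\partial\bar\partial\log|u(e)|^2+K\omega_t
$$

does not depend on $e$. It is closed and positive, with class $K[\omega_t]-2\pi c_1(N)$. Since $\deg N\ge0$, its mass satisfies

$$
\int_M T\wedge\omega_t^{m-1}\le K\,m!\operatorname{vol}(M).
$$

For a smooth $(2m-2)$-form $\eta$, positivity bounds $|\int T\wedge\eta|$ by this mass times $\sup|\eta|$, up to a constant depending only on $m$. The Riemannian metric is the same for all $t$, so the bound is uniform. Let $\eta$ run through closed forms representing a basis of $H^{2m-2}(M,\mathbb R)$. By Poincaré duality, the classes $[T]$, and hence the integral classes $c_1(N)$, lie in a bounded subset of $H^2(M,\mathbb R)$. ∎

We next recall the Plücker description of subsheaves. Let $E$ be a bundle and $L$ a line bundle on a connected complex manifold. Call a section of $\bigwedge^sE\otimes L^{-1}$ *decomposable* if each of its values is decomposable or zero. A subsheaf of $E$ of rank $s$ and determinant $L$ gives a nonzero decomposable section.

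Conversely, a nonzero decomposable section $\xi$ gives a reflexive subsheaf of rank $s$,

$$
F_\xi=\ker\Big(\xi\wedge{}:E\to\textstyle\bigwedge^{s+1}E\otimes L^{-1}\Big).
$$

Where $\xi\ne0$, this is the image of the contraction $L\otimes\bigwedge^{s-1}E^*\to E$ with $\xi$. Since $E/F_\xi$ is torsion-free, $F_\xi$ is a subbundle outside codimension two. So $\xi$ induces a nonzero map $L\to\det F_\xi$. On a compact Kähler manifold this gives

$$
\deg F_\xi\ge\deg L.\tag{3.2}
$$

**Lemma 3.** *Let $p:Y\to B$ be a proper holomorphic submersion, with connected fibres, onto a connected Riemann surface.*

*(a) For a bundle $A$ on $Y$, the sheaf $p_*A$ is a bundle. Its fibre at $b$ injects into $H^0(Y_b,A_b)$ for every $b$, with equality outside a closed discrete set.*

*(b) Let $E$ be a bundle and $L$ a line bundle on $Y$. Put $V=p_*(\bigwedge^sE\otimes L^{-1})$. The lines spanned by decomposable sections form a closed analytic subset $P\subset\mathbb P(V)$. Suppose the set of $b$ for which $E_b$ has a subsheaf of rank $s$ and determinant $L_b$ has an accumulation point in $B$. Then $P\to B$ is surjective.*

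*Proof.* (a) The sheaf $p_*A$ is coherent and torsion-free, hence locally free. Let $z$ be a coordinate centred at $b$. The long exact sequence of $0\to A\xrightarrow{z}A\to A_b\to0$ gives the injection. It also shows that the cokernel lies in the torsion of $R^1p_*A$ at $b$. This torsion has closed discrete support.

(b) The Plücker relations are the vanishing of a quadratic map from $\bigwedge^sE\otimes L^{-1}$ to a bundle $Q$. This induces a quadratic map $V\to p_*Q$. By the injectivity in (a), applied to $Q$, its zero locus in $\mathbb P(V)$ is $P$. The image of $P$ in $B$ is analytic by Remmert's theorem. By (a) and the hypothesis it has an accumulation point, so it equals $B$. ∎

## 4. Proof of Theorem A

**Step 1: the least rank.** Apply Lemma 2 to the exterior powers of $E$. It shows that the subsheaves of nonnegative degree in all the $E_t$ have only finitely many first Chern classes. By Lemma 1, each of these classes can occur with positive degree for at most two values of $t$.

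Let $s\ge1$ be the least integer such that infinitely many $E_t$ have a subsheaf of rank $s$ and nonnegative degree. It exists because $\deg E_t=0$. Then almost all $t$ satisfy:

> $(*)$ Every subsheaf of $E_t$ has degree $\le0$, and every nonzero subsheaf of degree $0$ has rank $\ge s$.

By finiteness, one class $c$ is the first Chern class of a rank $s$ subsheaf of $E_t$ for infinitely many $t$. Let $L$ be the line bundle on $Z$ that Lemma 1 attaches to $c$. Since $b_1(M)=0$, line bundles on $M_t$ are determined by their first Chern classes. So these subsheaves have determinant $L_t$.

Take $V=\pi_*(\bigwedge^sE\otimes L^{-1})$ and $P\subset \mathbb P(V)$ as in Lemma 3. That lemma shows that $P\to\mathbb P^1$ is surjective. In particular $V\ne0$, so $V$ has a line subbundle $N$. If $s=1$, we obtain a nonzero map $\pi^*N\otimes L\to E$, contrary to irreducibility. Thus $s\ge2$.

**Step 2: the trace.** The set $P$ is projective, so it contains an irreducible curve dominating $\mathbb P^1$. Normalising this curve gives a finite map $g:X\to\mathbb P^1$ and a line subbundle $U\subset g^*V$. Each fibre $U_x$ is spanned by a decomposable section $\xi_x$ on $M_{g(x)}$. Put $F_x=F_{\xi_x}\subset E_{g(x)}$.

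The trace $g_*\mathcal O_X\to\mathcal O_{\mathbb P^1}$ gives a map $g_*U\to V\otimes g_*\mathcal O_X\to V$. If $t$ is not a branch value of $g$, its fibre at $t$ is the summation map $\bigoplus_{g(x)=t}U_x\to V_t$. Evaluation and contraction now give a map of bundles on $Z$,

$$
\Phi:\ \pi^*g_*U\otimes L\otimes\textstyle\bigwedge^{s-1}E^*\longrightarrow E .
$$

For such $t$, the image of $\Phi_t$ agrees with $\sum_{g(x)=t}F_x$ at a general point of $M_t$. In particular, $\Phi\ne0$.

Since $E$ is irreducible, $\Phi$ is surjective outside a proper analytic subset of $Z$. That subset has finitely many irreducible components, so it contains only finitely many fibres. Hence, for almost all $t$,

$$
\operatorname{rk}\sum_{g(x)=t}F_x=n.\tag{4.1}
$$

**Step 3: splitting.** Fix $t$ satisfying $(*)$ and (4.1). By (3.2) and $(*)$, each $F_x$ with $g(x)=t$ has degree zero and is stable. Choose a maximal subfamily of these sheaves whose sum $H$ is direct. Then $\deg H=0$.

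For each remaining $F_y$, maximality gives $H\cap F_y\ne0$. Moreover,

$$
\deg(H\cap F_y)=-\deg(H+F_y)\ge0 .
$$

By $(*)$, $H\cap F_y$ has rank $s$, so $F_y\subset H$ at a general point. Thus $\operatorname{rk}H=n$, by (4.1).

The nonzero map $\det H\to\det E_t$ has no zeros, since both line bundles have degree zero. So $H=E_t$ wherever $H$ is locally free. As $H$ is reflexive, $H=E_t$ everywhere. Its summands are then locally free, and they are stable of rank $s$ and degree zero. ∎

## 5. Proof of Theorem B

Let $M$ be a K3 surface. Choose the coordinate $t$ so that $I_\infty=-I_0$.

Call $t$ *very general* if every line bundle on $M_t$ has degree zero. By Lemma 1, this excludes only countably many $t$. A very general $M_t$ contains no curves, and every stable bundle on it is irreducible.

**Step 1: an explicit bundle.** Give $\operatorname{Sym}^{r-1}T^{1,0}M_0$ the Levi-Civita connection $\nabla$. The metric is Kähler for every $I_t$, so the curvature has type $(1,1)$ for every $I_t$. By (3.1), the pullback by $\sigma$ is a holomorphic bundle $S$ of rank $r$ on $Z$.

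As in Lemma 1, the curvature is orthogonal to every $\omega_t$, so each $S_t$ is Hermitian–Einstein. A hyperkähler K3 surface has holonomy $\mathrm{SU}(2)$, which acts irreducibly on $\operatorname{Sym}^{r-1}\mathbb C^2$. By Kobayashi–Lübke, every $S_t$ is stable, and hence simple.

Put $A=\operatorname{End}_0S$. Then $h^0(A_t)=0$, and $h^2(A_t)=0$ by Serre duality. We have $c_1(S_t)=0$ and $c_2(S_t)=\binom{r+1}{3}c_2(M)=4r(r^2-1)$. Riemann–Roch gives

$$
h^1(A_t)=2r\,c_2(S_t)-2(r^2-1)=(8r^2-2)(r^2-1)>0 .
$$

By Grauert's theorem, $R=R^1\pi_*A$ is a nonzero bundle with fibres $H^1(M_t,A_t)$, and the other direct images of $A$ vanish.

**Step 2: $R$ is a sum of line bundles of positive degree.** Represent a class in $H^1(M_0,A_0)$ by a harmonic $(0,1)$-form $\alpha$. By the Kähler identities, the equations $\bar\partial\alpha=\bar\partial^*\alpha=0$ say that $d_\nabla\alpha$ is a primitive $(1,1)$-form. On a Kähler surface, the primitive $(1,1)$-forms are exactly the anti-self-dual forms. This condition depends only on the metric and orientation, so $d_\nabla\alpha$ has type $(1,1)$ for every $I_t$. By (3.1),

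$$
\bar\partial\big((\sigma^*\alpha)^{0,1}\big)=(\sigma^*d_\nabla\alpha)^{0,2}=0 .
$$

Thus $(\sigma^*\alpha)^{0,1}$ defines a global section of $R$. Its value at $0$ is $[\alpha]$. Its value at $\infty$ is zero, because $\alpha$ has type $(1,0)$ for $-I_0$.

So the fibre $R_0$ is spanned by global sections that vanish at $\infty$. Writing $R=\bigoplus\mathcal O(k_i)$, we conclude that all $k_i\ge1$. Fix a section $a$ of $R$ that vanishes at $\infty$ and nowhere else.

**Step 3: deformation on a cyclic cover.** Let $f:\mathbb P^1\to\mathbb P^1$ be the map $f(x)=x^d$, and put

$$
Y=\{(z,x)\in Z\times\mathbb P^1:\ \pi(z)=x^d\}.
$$

This is a compact connected manifold. The projection $\varphi:Y\to Z$ is finite and flat of degree $d$. The projection $p:Y\to\mathbb P^1$ is a submersion with fibres $Y_x=M_{x^d}$. Base change, the Leray spectral sequence and Step 2 give

$$
H^1(Y,\varphi^*A)=H^0(\mathbb P^1,f^*R),\qquad H^2(Y,\varphi^*A)=H^1(\mathbb P^1,f^*R)=0 .
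$$

The section $x\mapsto x\,a(x^d)$ of $f^*R$ is holomorphic, since $a(\infty)=0$. By Kuranishi's theorem, it is the Kodaira–Spencer class of a deformation $\mathcal F$ of $\varphi^*S$ over a disc $\Delta$.

Write $F_{x,\varepsilon}$ for the restriction of $\mathcal F$ to $Y_x\times\{\varepsilon\}$. For fixed $x\in\mathbb C$, these bundles form a deformation of $S_t$, where $t=x^d$, with Kodaira–Spencer class $x\,a(t)$.

**Step 4: the $d$ sheets are pairwise distinct.** Fix a very general $t\in\mathbb C^*$. We claim that all but countably many $\varepsilon\in\Delta$ have the following two properties.

* (i) $F_{x,\varepsilon}$ is irreducible for every $x\in f^{-1}(t)$.
* (ii) $\operatorname{Hom}(F_{x,\varepsilon},F_{y,\varepsilon})=0$ for all distinct $x,y\in f^{-1}(t)$.

For (i), fix $x$, an integer $s$ with $0<s<r$, and a line bundle $L$ on $M_t$. There are only countably many such choices. Apply Lemma 3(b) to the family $F_{x,\varepsilon}$ on $M_t\times\Delta\to\Delta$. Since $S_t$ is irreducible, $P$ has no point over $0$. So only countably many $F_{x,\varepsilon}$ have a subsheaf of rank $s$ and determinant $L$.

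For (ii), suppose that $\operatorname{Hom}(F_{x,\varepsilon},F_{y,\varepsilon})\ne0$ for uncountably many $\varepsilon$. By Lemma 3(a), the direct image of the corresponding Hom bundle is a nonzero bundle on $\Delta$. A local section that is nonzero at $0$ gives a holomorphic family of maps $u_\varepsilon:F_{x,\varepsilon}\to F_{y,\varepsilon}$ with $u_0\ne0$.

Since $S_t$ is simple, we can rescale so that $u_0=\mathrm{id}$. The two deformations are then isomorphic near $0$, so their Kodaira–Spencer classes agree: $x\,a(t)=y\,a(t)$. As $a(t)\neq0$, we get $x=y$. This proves the claim.

**Step 5: the direct image.** Choose a countably infinite set $\Sigma\subset\mathbb C^*$ of very general points. Then choose one $\varepsilon$ satisfying (i) and (ii) for every $t\in\Sigma$. Put

$$
F=\mathcal F|_{Y\times\{\varepsilon\}},\qquad E=\varphi_*F .
$$

Then $E$ is a bundle of rank $dr$ on $Z$, and $E_t=\bigoplus_{x^d=t}F_x$ for $t\in\mathbb C^*$.

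*No $E_t$ is stable.* Since $\varphi$ is finite, the map $\varphi^*E\to F$ is surjective. So for every $t\in\mathbb P^1$ and $x\in f^{-1}(t)$, the bundle $F_x$ is a quotient of $E_t$ of rank $r<dr$. Both bundles have degree zero.

*$E$ is irreducible.* Let $G\subset E$ be a nonzero subsheaf. The adjoint map $\varphi^*G\to F$ is nonzero. Its zero locus is therefore a proper analytic subset of the compact connected manifold $Y$, and contains only finitely many fibres $Y_x$.

Hence there is $t\in\Sigma$ such that the image of $G|_{M_t}$ in

$$
E_t=F_{x_1}\oplus\dots\oplus F_{x_d}
$$

has nonzero projection to every summand. Let $H_k$ be its projection to the first $k$ summands. We show by induction that $\operatorname{rk}H_k=kr$. For $k=1$, this is (i).

For $k>1$, the kernel of the surjection $H_k\to H_{k-1}$ is a subsheaf of $F_{x_k}$. By (i), it suffices to show that this kernel is nonzero. If it were zero, we would have a nonzero map $H_{k-1}\cong H_k\to F_{x_k}$.

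By induction, $H_{k-1}$ equals $F_{x_1}\oplus\dots\oplus F_{x_{k-1}}$ outside a proper analytic subset of $M_t$. This subset is finite, because $M_t$ has no curves. By Hartogs' theorem, the map extends to a nonzero map $F_{x_1}\oplus\dots\oplus F_{x_{k-1}}\to F_{x_k}$. This contradicts (ii).

Thus $\operatorname{rk}H_d=dr$, so $G$ generates the fibre of $E$ at some point of $M_t$. By Nakayama's lemma, $G=E$ near that point. Hence $\operatorname{rk}G=dr$, and $E$ is irreducible. ∎
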